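\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Universality at quasi-homogeneous singularities]
{Universality of the topological string at quasi-homogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Math. Subj. Class.} 14J32, 14D05, 32S30, 81T30}
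\thanks{{\em Key words and phrases:} holomorphic anomaly, conifold gap,
double scaling limit, Argyres--Douglas points, vanishing cycles}

\begin{document}

\begin{abstract}
When a Calabi--Yau threefold acquires a singular point, its higher genus
B-model amplitudes are expected to have a double scaling limit that depends
only on the singularity. We prove this for every quasi-homogeneous isolated
canonical hypersurface singularity that is versally unfolded by the family,
and for every solution of the holomorphic anomaly equations with a gap at the
conifold divisor. If the singularity is not a node, we also prove that the
absence of subleading conifold poles forces the leading coefficients. They are
determined by the genus one coefficient, and for its standard value they are
the ones predicted by Ghoshal and Vafa.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

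The B-model of topological string theory attaches to a family of Calabi--Yau
threefolds a sequence of amplitudes $F_g$. The periods of the holomorphic
$3$-form determine $F_0$. The other amplitudes satisfy the holomorphic anomaly
equations of Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV}, which express
$F_g$ through lower genera up to a holomorphic function on the moduli space.
Most of what is known about this ambiguity comes from degenerate threefolds.
Ghoshal and Vafa \cite{GV} predicted that at a node with vanishing period $t$
the leading singularity of $F_g$ is always
$\frac{B_{2g}}{2g(2g-2)}t^{2-2g}$, where $B_{2g}$ is the Bernoulli number.
Huang and Klemm \cite{HK} observed that there are no subleading poles. This
{\em conifold gap} is now the standard boundary condition for the anomaly
equations (see \cite{HKQ,HKR}). It was proved recently for the Gromov--Witten
theory of the quintic and of several other one-parameter models \cite{CGYZ},
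and for the topological recursion on toric mirror curves \cite{FCCZ}.

Singularities worse than a node give the Argyres--Douglas points of the moduli
space, and the same universality is expected there (see \cite{GV,GK,SV}). After
rescaling, the amplitudes should converge, and the limit should depend on the
singularity and not on the threefold. The results in the literature concern
geometries that reduce to curves. For matrix models and the topological
recursion one can take the limit in the residue formulas (see \cite{BHM} and
\cite[Section 8]{EO}). A specialization lemma for solutions of the anomaly
equations with one modulus is proved in \cite[Section 5.1]{RAD}. These
arguments do not cover compact threefolds. There the gap leaves part of the
ambiguity free, and the singularity occurs in codimension at least two, where
no boundary condition is imposed.

We show that no further boundary condition is needed. Let
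$f\in\C[x_1,\dots,x_4]$ be quasi-homogeneous of degree $w_0$ for positive
integer weights $w_1,\dots,w_4$, with an isolated critical point. We assume
that the singularity $\{f=0\}$ is canonical, that is,
\[
\kappa:=w_1+w_2+w_3+w_4-w_0>0 ,
\]
and that it is not a node, for which the gap already describes the limit. Let
$X_0$ be a projective threefold with trivial dualizing sheaf and
$H^1(\mathcal O_{X_0})=0$, with a single singular point $x_*$, isomorphic to
$\{f=0\}$. Consider a projective family over a polydisc, with central fibre
$X_0$, which is a miniversal deformation of each of its fibres. We assume that
it induces a versal deformation of the germ $(X_0,x_*)$. Let $M$ be the space
of pairs $(X,\Omega)$, formed by a fibre and a nonzero holomorphic $3$-form,
near a fixed pair $(X_0,\Omega_0)$.

The space $M$ has coordinates $(\sigma,y)$, where $\sigma$ consists of the
coefficients of the monomials of degree less than $w_0$ in the local equation of
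$X$. The weights define an action $\sigma\mapsto\ep\cdot\sigma$ of $\C^*$. We
call the family of affine threefolds in $\C^4$ parametrized by $\sigma$ the
{\em model} of $f$. The amplitudes depend on a Lagrangian subspace of $H_3(X)$,
called a {\em frame}. As at a node, we use frames adapted to the degeneration.
They have the form $A+A'$, where $A$ is a frame of the model and $A'$ is a
generic set of cycles that avoid the singular point (see Proposition
\ref{p:adm}).

\begin{theorem}\label{t1}
Let $\{F_g\}$ be any solution of the anomaly equations on $M$ that has a gap at
the conifold divisor, with arbitrary leading coefficients $c_1,c_2,\dots$. For
every $g\geq2$ the function
\[
\ep^{(2g-2)\kappa}\,F_g^{A+A'}(\ep\cdot\sigma,y)
\]
extends holomorphically to $\ep=0$ near every $(\sigma,0)$ at which the model
is smooth and $A$ is a frame. Its value $\FF^A_g(\sigma)$ at $\ep=0$, $y=0$
depends only on $f$ and $c_1$. The limits solve the anomaly equations of the
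model and have the same gap.
\end{theorem}

\begin{theorem}\label{t2}
Under the same assumptions, $c_1$ determines all the coefficients $c_g$,
independently of $f$, of $X_0$ and of the solution. If $c_1=-\frac1{12}$, then
$c_g=\frac{B_{2g}}{2g(2g-2)}$ for all $g\geq2$.
\end{theorem}

For $c_1=-\frac1{12}$ the limits are therefore nonzero, and the exponent in
Theorem \ref{t1} is sharp. For example, the theorems apply to the quintic
$x_0^2(x_1^3+\dots+x_4^3)+h_5(x_1,\dots,x_4)=0$ with $h_5$ generic, whose
singular point is not the suspension of a plane curve singularity. Note that the
anomaly equations and the absence of subleading poles are hypotheses. We do not
construct amplitudes, and we do not prove the gap for any particular
construction. On the other hand, the amplitudes need only be defined near
$(X_0,\Omega_0)$, and we make no assumption on their growth. Families that are
not versal at $x_*$ are not covered.

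The proof has three parts. First, the periods over $A'$ are holomorphic on $M$
and define a foliation to which the anomaly equations restrict. After
rescaling, its leaves converge to the Coulomb branches of the model. Second, by
induction on the genus, the principal part in $\ep$ of the rescaled amplitude
does not depend on the frame. The gap extends it across the generic point of the
discriminant and Hartogs' theorem extends it everywhere. It has negative weight,
so it vanishes. An induction of this kind, checked at the generic point of a
divisor and completed by Hartogs' theorem, was used for ancestor potentials by
Milanov \cite{Mi}. Third, Theorem \ref{t2} is reduced to the cusp $A_2$, where a
residue obstructs any change of $c_g$. To identify the coefficients we use the
solution for the cusp obtained by Iorgov, Iwaki, Lisovyy and Zhuravlov
\cite{IILZ}.

\section{Periods near a canonical singularity}\label{s:periods}

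Our reference for vanishing cycles and their periods is \cite{AGV}. Homology has
rational coefficients. By the splitting lemma we may assume that $f$ is the sum
of the squares of some variables and of a polynomial $f_0$ in the other
variables with no quadratic part. We write
$\rho\cdot x=(\rho^{w_1}x_1,\dots,\rho^{w_4}x_4)$.

\subsection{Local families}
Let $\phi_1=1,\phi_2,\dots,\phi_\mu$ be a monomial basis of the Jacobian algebra
$\Jac(f)$, ordered by degree. Put
\[
G(x,s)=f(x)+\sum_{\alpha=1}^\mu s_\alpha\phi_\alpha(x),\qquad
\delta_\alpha=w_0-\deg\phi_\alpha ,
\]
and give $s_\alpha$ the weight $\delta_\alpha$. The socle of $\Jac(f)$ has
degree $2(w_0-\kappa)>0$, so the numbers $\delta_\alpha$ are symmetric about
$\kappa$. Let $r\geq 1$ of them be greater than $\kappa$ and $k$ of them equal
to $\kappa$. Then $\mu=2r+k$. We write $u=(s_1,\dots,s_r)$, and $p$ for the
parameters with $0<\delta_\alpha\leq\kappa$. Let $S$ be the affine space with
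coordinates $\sigma=(u,p)$.

\begin{definition}
A {\em local family} consists of a polydisc $M\subset S\times Y$ centred at the
origin, where $Y$ is a polydisc with coordinates $y$; holomorphic functions
$s_\alpha(y)$, for $\delta_\alpha\leq0$, that vanish at $y=0$; and a holomorphic
function $\chi(x,\sigma,y)$ equal to $1$ at the origin. Its fibres are the
hypersurfaces $G=0$ in a small ball $\BB\subset\C^4$, with the form
$\Omega=\chi\,dx/dG$. The {\em model} is the local family in which $Y$ is a
point and $\chi=1$.
\end{definition}

We shrink $\BB$ and $M$ whenever necessary. By homogeneity the model extends to
all of $S$, with affine fibres.

Let $\Delta$ be the product of the critical values of $G(\cdot,s)$, counted with
multiplicity, and let $M^\circ=\{\Delta\neq0\}$. The groups $H_3$ of the fibres
form a local system $V$ of rank $\mu$ on $M^\circ$, with a skew intersection
form. We denote its radical by $V_0$ and put $\Pi_\gamma=\int_\gamma\Omega$.

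A point is {\em nodal} if $\Delta=0$ and $\pd\Delta/\pd s_1\neq0$ there.
Equivalently, the fibre has one singular point and this point is a node. Let
$\nu$ be its vanishing cycle. Near a nodal point the vanishing period
$t=\Pi_\nu$ is the product of $\Delta$ and a unit. By the Picard--Lefschetz
formula,
\begin{equation}\label{e:PL}
2\pi\ii\,\Pi_\gamma-\langle\nu,\gamma\rangle\,t\log t
\quad\text{is holomorphic for every }\gamma .
\end{equation}
We fix the sign of the intersection form by this formula.

The variables of $f_0$ are among the $\phi_\alpha$, so for generic $\sigma\in S$
the function $G$ has $\mu$ distinct critical values. Hence the non-nodal points
of the discriminant have codimension at least two in $S$, and therefore in $M$.
By Hartogs' theorem, a holomorphic function on $M^\circ$ that extends across the
nodal points extends to $M$. In the model, such a function is constant if it has
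weight $0$, and it vanishes if it has negative weight.

\subsection{A period determinant}
For a holomorphic function $h$ on $\BB\times M$ and $j=1,2$ put
\[
[h]_j(\gamma)=\frac1{2\pi\ii}\int_{\mathrm{tube}(\gamma)}\frac{h\,dx}{G^j}.
\]
Thus $\Pi=[\chi]_1$, and for a vector field $v$ on $M$ we have
\begin{equation}\label{e:dPi}
v\,\Pi=[\,G\,v(\chi)-\chi\,v(G)\,]_2 .
\end{equation}
Fix a basis $\gamma_1,\dots,\gamma_\mu$ of $V$ and let
$J(h_1,\dots,h_\mu)=\det\big([h_i]_2(\gamma_j)\big)$. The next lemma is a
version of the non-degeneracy of the period map of Varchenko and Givental
\cite{VG}.

\begin{lemma}\label{l:det}
{\rm(a)} The function $J(h_1,\dots,h_\mu)$ is holomorphic on $M$. Its value at
the origin is a fixed nonzero constant times the determinant of the classes of
$h_i(\cdot,0)$ in $\Jac(f)$.

{\rm(b)} In the model, $J(\phi_1,\dots,\phi_\mu)$ is a nonzero constant. The
radical $V_0$ has rank $k$, and on the punctured $s_1$-axis the functionals
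$[\phi_\alpha]_2$ with $\delta_\alpha=\kappa$ restrict to a basis of its dual.
\end{lemma}

\begin{proof}
The monodromy group is generated by transvections, so $J$ is single-valued. Its
entries are first derivatives of periods with respect to $s_1$, so they are
$O(\log|\Delta|)$ at a nodal point. Hence $J$ extends across the nodal points,
and then to $M$.

Put $l_\alpha=2+(\kappa-\delta_\alpha)/w_0$. Since
$|\kappa-\delta_\alpha|\leq w_0-\kappa$, we have $1<l_\alpha<3$. On the
$s_1$-axis
$[\phi_\alpha]_1(\gamma_j)=C_{\alpha j}(-s_1)^{l_\alpha-1}$. The constant matrix
$(C_{\alpha j})$ is invertible, because the forms $\phi_\alpha dx/df$ give a
basis of the cohomology of the Milnor fibre. Therefore
\[
[\phi_\alpha]_2(\gamma_j)=(l_\alpha-1)\,C_{\alpha j}\,(-s_1)^{l_\alpha-2}
\]
is an invertible matrix. In the model, $J(\phi_1,\dots,\phi_\mu)$ has weight
$\sum(\kappa-\delta_\alpha)=0$, so it is a nonzero constant. The radical is the
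fixed space of the monodromy around $s_1=0$, and $l_\alpha$ is an integer only
if $\delta_\alpha=\kappa$. This proves (b).

For a vector field $\xi$ in the variables $x$, Stokes' formula gives
$[\xi G]_2=[\operatorname{div}\xi]_1$. Let $E=\sum w_ix_i\pd_{x_i}$ and
$\tilde h=\int_0^1h(\rho\cdot x)\rho^{\kappa-1}d\rho$. Then
$(E+\kappa)\tilde h=h$ and $EG=w_0G-\sum\delta_\alpha s_\alpha\phi_\alpha$.
Taking $\xi=\tilde hE$ we get
\begin{equation}\label{e:euler}
[h]_1=-\sum_\alpha\delta_\alpha s_\alpha\,[\tilde h\phi_\alpha]_2 .
\end{equation}
By the preparation theorem, $h_i=\sum_\alpha\lambda_{i\alpha}\phi_\alpha+\xi_iG$
with $\lambda_{i\alpha}$ holomorphic on $M$. By \eqref{e:euler}, the terms
$[\xi_iG]_2=[\operatorname{div}\xi_i]_1$ change $J$ by a sum of holomorphic
determinants multiplied by the $s_\alpha$, and this sum vanishes at the origin.
So $J(h_1,\dots,h_\mu)=\det(\lambda_{i\alpha})\,J(\phi_1,\dots,\phi_\mu)$ at the
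origin, which proves (a).
\end{proof}

\subsection{Rescaling}\label{s:rescale}
Given a local family, put
\[
T=\{(\sigma,y,\ep)\in S\times Y\times\C:\ (\ep\cdot\sigma,y)\in M\},\qquad
T_0=S\times Y\times\{0\}\subset T .
\]
We pull the family back to $T$, substitute $\ep\cdot x$ for $x$, and divide the
equation by $\ep^{w_0}$. The result is
\[
\hat G=f+\sum_{\delta_\alpha>0}\sigma_\alpha\phi_\alpha
+\sum_{\delta_\alpha\leq0}\ep^{-\delta_\alpha}s_\alpha(y)\,\phi_\alpha .
\]
This is holomorphic on $T$. On $T_0$ it defines the model of the
quasi-homogeneous polynomial $f_y=f+\sum_{\delta_\alpha=0}s_\alpha(y)\phi_\alpha$,
which is close to $f$ and satisfies the same assumptions. The function
$\hat\Delta=\ep^{-\mu w_0}\Delta$ is holomorphic on $T$ and restricts to the
discriminant of that model.

Near a given point of $T_0$, and for $R$ large, the hypersurface $\hat G=0$ is
transversal to the ellipsoids $\rho\cdot\pd\BB$ for all
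$R\leq\rho\leq1/|\ep|$. Indeed, after rescaling by $\rho$ its equation is a
small perturbation of $f$. So the part of the fibre inside $R\cdot\BB$ carries
all of its homology. It follows that $V$ extends to a local system on
$T^\circ=\{\hat\Delta\neq0\}$, and that the rescaled periods
\begin{equation}\label{e:hatPi}
\hat\Pi_\gamma=\ep^{-\kappa}\,\Pi_\gamma(\ep\cdot\sigma,y)
=\int_\gamma\chi(\ep\cdot x,\ep\cdot\sigma,y)\,\frac{dx}{d\hat G}
\end{equation}
are holomorphic there. On $T_0$ they are the periods of the model of $f_y$,
multiplied by $\chi(0,0,y)$. Near a nodal point of $T_0$, the function
$\hat t=\ep^{-\kappa}t$ is the product of $\hat\Delta$ and a unit, and
\eqref{e:PL} holds for the rescaled periods.

\subsection{The invariant periods of a Calabi--Yau family}\label{s:CY}
Now let $M$ be as in the Introduction and put $n=\dim M$. For a smooth fibre
$X$, the space $H_3(X)$ has dimension $2n$ and the period map is a Lagrangian
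immersion \cite{BG}. Near $x_*$ the family is induced from $G$ by a submersion
$s:M\to\C^\mu$. We complete the $s_\alpha$ to coordinates on $M$ and let $y$ be
the coordinates other than $\sigma$. Since $\kappa\neq0$, we may rescale $x$ so
that $\Omega=\chi\,dx/dG$ with $\chi=1$ at the origin. Thus $M$ is a local
family.

By \eqref{e:dPi} and Lemma \ref{l:det}(a), the form
$\Theta=d\Pi_{\gamma_1}\wedge\dots\wedge d\Pi_{\gamma_\mu}$ is holomorphic on
$M$. The class of $f$ in $\Jac(f)$ is zero and the class of $\chi$ is a unit, so
\begin{equation}\label{e:Theta}
\Theta(0)=\mathrm{const}\cdot ds_1\wedge\dots\wedge ds_\mu\neq0 .
\end{equation}
In particular $V$ injects into $H_3(X)$. By duality, its orthogonal complement
$V^\perp$ is the image of $H_3(X\setminus\BB)$. The family is smooth outside
$\BB$, so the periods over $V^\perp$ are holomorphic on $M$. They define a map
$\iota:M\to\operatorname{Hom}(V^\perp,\C)$. We have $V\cap V^\perp=V_0$, and
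$V^\perp/V_0$ is symplectic of dimension $2(n-r-k)$.

A maximal isotropic subspace $A'\subset V^\perp$ contains $V_0$ and has
dimension $n-r$. We call it {\em admissible} if $u_1,\dots,u_r$ and the periods
over a basis of $A'$ are coordinates on $M$ at the origin. These are the
subspaces allowed in Theorem \ref{t1}.

\begin{proposition}\label{p:adm}
The admissible subspaces are the rational points of a non-empty Zariski open
subset of the Lagrangian Grassmannian of $V^\perp/V_0$.
\end{proposition}

\begin{proof}
We first show that $\iota$ is an immersion at the origin. Let $m_1,\dots,m_k$ be
the periods over a basis of $V_0$. Choose complements to $V_0$ in $V$ and in
$V^\perp$. They are symplectic subspaces, and we let $\omega$ and $\omega'$ be
the $2$-forms that their periods induce on $M^\circ$. The period map is
Lagrangian, so $\omega+\omega'$ lies in the ideal generated by the $dm_j$. Up to
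nonzero constants,
\[
\Theta=\omega^r\wedge dm_1\wedge\dots\wedge dm_k
=(\omega')^r\wedge dm_1\wedge\dots\wedge dm_k .
\]
Hence $\Theta$ is pulled back by $\iota$. Let $v$ be a tangent vector at the
origin with $d\iota(v)=0$. Then \eqref{e:Theta} gives $ds_\alpha(v)=0$ for all
$\alpha$. So the first order deformation $v$ is trivial on the germ $(X_0,x_*)$.

The trivialization can be chosen to preserve the $3$-form. Indeed, any variation
$h\,dx/df$ of the form is the Lie derivative of $\Omega_0$ along
$\chi^{-1}\tilde hE$, with $\tilde h$ as in the proof of Lemma \ref{l:det}. At
smooth points such trivializations exist by the Poincar\'e lemma. Therefore $v$
is given by a \v Cech cocycle $\theta_{ij}$ of vector fields that preserve
$\Omega_0$, for a cover $\{U_i\}$ in which only $U_0$ contains $x_*$.

Let $\pi:\widetilde X\to X_0$ be a projective resolution that is an isomorphism
away from $x_*$, and let $Z=\pi^{-1}(x_*)$. The contractions $\eta_{ij}$ of
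$\theta_{ij}$ with $\Omega_0$ are closed holomorphic $2$-forms. They define a
class
\[
\eta\in H^1(\widetilde X,\Omega^2_{\rm closed})=F^2H^3(\widetilde X,\C)
\subset H^3(\widetilde X,\C).
\]
This class vanishes on $\pi^{-1}(U_0)$, hence on $Z$. By the \v Cech description
of the Gauss--Manin connection, its value on a cycle $\gamma$ in
$\widetilde X\setminus Z$ is $\pm v\,\Pi_\gamma=0$. So $\eta$ comes from
$H^3_Z(\widetilde X)$. For a resolution of an isolated threefold singularity the
map $H^3_Z(\widetilde X)\to H^3(Z)$ is an isomorphism, by a theorem of Goresky
and MacPherson (see \cite[Section 1]{St}). Hence $\eta=0$.

It follows that $\eta_{ij}=\eta_j-\eta_i$ for closed holomorphic $2$-forms
$\eta_i$ on $\pi^{-1}(U_i)$. The corresponding vector fields extend over $x_*$
because $X_0$ is normal. Thus $v$ is a trivial deformation of the pair
$(X_0,\Omega_0)$. By miniversality it can only rescale $\Omega_0$. No vector
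field on $X_0$ rescales $\Omega_0$, because the volume
$|\int\Omega_0\wedge\overline\Omega_0|$ is finite and nonzero. So $v=0$.

Next, by \eqref{e:hatPi}, the part of weight $\kappa$ in the Taylor series of
$m_j(\sigma,0)$ is the corresponding period of the model. By Lemma
\ref{l:det}(b), the matrix $\pd m_j/\pd s_\alpha$, $\delta_\alpha=\kappa$, is
therefore invertible at the origin. So the $du_i$ and $dm_j$ are independent
there, and their common kernel has dimension $n-r-k$. Its image $W$ under
$d\iota$ is a subspace of half dimension in $\operatorname{Hom}(V^\perp/V_0,\C)$.

The subspace $A'$ is admissible exactly when its annihilator is transversal to
$W$. This condition is Zariski open, so it remains to find one Lagrangian
complement to $W$. Write $W=W_0\oplus W_1$, where $W_0$ is the radical of $W$.
The ambient space is an orthogonal sum $(W_0\oplus W_0^*)\oplus W_1\oplus W_2$,
with $W_0^*$ isotropic and $\dim W_2=\dim W_1$. The sum of $W_0^*$ and the graph
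of an anti-symplectic isomorphism $W_1\to W_2$ is such a complement.
\end{proof}

\section{The wave function formalism}\label{s:wave}

We use the anomaly equations in their holomorphic form, due to Witten \cite{W}
and to Aganagic, Bouchard and Klemm \cite{ABK} (see also \cite{CI}). In this
form they say that $\exp\sum\lambda^{2g-2}F_g$ undergoes a formal Fourier
transform when the frame changes. We also need them along the leaves of a
foliation.

\subsection{Leaves and frames}
Given a symplectic basis $\{\alpha_i,\beta_i\}$, put $a_i=\Pi_{\alpha_i}$ and
$b_i=2\pi\ii\,\Pi_{\beta_i}$. We consider two situations.

\begin{enumerate}
\item[(I)] $M$ is the Calabi--Yau family. Then $H=H_3(X)$, and $M$ is the only
leaf.
\item[(II)] $M$ is a {\em foliated local family}. This is a local family with a
holomorphic map $\ell$ such that $(u,\ell)$ are coordinates on $M$. The leaves
are the fibres of $\ell$, and $H=V/V_0$. We require that along the leaves the
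periods over $V_0$ are constant and $\sum da_i\wedge db_i=0$.
\end{enumerate}
In case (II) the periods over classes in $H$ are defined up to constants on each
leaf. Derivatives with respect to the $a_i$ are always taken along the leaves.

A Lagrangian subspace $A=\operatorname{span}\{\alpha_i\}\subset H$ is a
{\em frame} at a point of $M^\circ$ if the $a_i$ are coordinates on the leaf at
that point. Then $\tau_{ij}=\pd b_j/\pd a_i$ is symmetric, and it is the Hessian
of a function $F_0^A$ on the leaf. If $A$ contains the vanishing cycle of a
nodal point, then the $a_i$ are holomorphic at that point by \eqref{e:PL}. We
call $A$ a {\em conifold frame} if they are coordinates on the leaf there.

\begin{lemma}\label{l:frames}
The map $\ell=p$ foliates the model. There is a frame at every point of $S$
outside the discriminant, and a conifold frame at every nodal point.
\end{lemma}

\begin{proof}
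For $\gamma\in V_0$, the function $\pd\Pi_\gamma/\pd u_i$ is single-valued, it
extends across the nodal points, and it has weight $\kappa-\delta_i<0$. So it
vanishes. The coefficient of $du_i\wedge du_j$ in $\sum da\wedge db$ is then
single-valued, with at most logarithmic growth at the nodal points. Its weight
is $2\kappa-\delta_i-\delta_j<0$, so it vanishes as well.

By Lemma \ref{l:det}(b), the matrix $\pd\Pi_{\gamma_j}/\pd s_\alpha$ has
constant nonzero determinant. Its first $r$ columns show that $(a,b)$ is a
Lagrangian immersion on each leaf. Rational points are dense in the Lagrangian
Grassmannian, so frames exist.

At a nodal point $\pd t/\pd u_1\neq0$. Hence $\nu\notin V_0$ and we may take
$\alpha_1=\nu$. Replacing $b_1$ by $b_1-t\log t$ changes neither the determinant
nor the form $\sum da\wedge db$, and it makes all the functions holomorphic. We
obtain a Lagrangian immersion of the leaf at the nodal point. The annihilator
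$\Lambda\subset H\otimes\C$ of its tangent space is Lagrangian and does not
contain $\nu$. Choose a rational Lagrangian subspace of $\nu^\perp/\nu$
transversal to the image of $\Lambda\cap\nu^\perp$. Its preimage in $\nu^\perp$
is a conifold frame.
\end{proof}

\subsection{The anomaly equations and the gap}
Let $A$ and $\tilde A$ be frames at the same point. Along the leaves
$d\tilde a=C\,db+D\,da$ for constant matrices $C$ and $D$, and $C\tau+D$ is
invertible. The {\em propagator} is the symmetric matrix $P=-(C\tau+D)^{-1}C$.

\begin{definition}
A {\em solution of the anomaly equations} assigns functions $F_g^A$, $g\geq1$,
to the frames. They are holomorphic in the point of $M^\circ$ when $A$ is moved
by parallel transport, and $F_1^A$ is defined up to an additive constant. They
satisfy
\begin{align}
F_1^{\tilde A}&=F_1^A-\tfrac12\log\det(C\tau+D),\label{e:F1}\\
F_g^{\tilde A}&=F_g^A+\sum_\Gamma\frac{\operatorname{Cont}(\Gamma)}
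{|\operatorname{Aut}\Gamma|},\qquad g\geq2 .\label{e:Fg}
\end{align}
The sum is over the connected stable graphs of genus $g$ with no legs and at
least one edge. To compute $\operatorname{Cont}(\Gamma)$, one places the tensor
of $j$-th derivatives $\pd_a^{\,j}F_h^A$ at each vertex of genus $h$ and valence
$j$, and contracts with $P$ along the edges.
\end{definition}

Two properties of the sum will be used. Every vertex has genus less than $g$,
and the numbers $2h-2+j$ of the vertices add up to $2g-2$.

\begin{definition}
A solution has a {\em gap} with coefficients $c_1,c_2,\ldots\in\C$ if, for every
conifold frame $A$ at a nodal point, the functions
\[
F_1^A-c_1\log t\qquad\text{and}\qquad F_g^A-c_g\,t^{2-2g}\quad(g\geq2)
\]
are holomorphic at that point. A {\em scaling solution} is a solution
$\{\FF_g\}$ for the model that has a gap, such that $\FF_g$ has weight
$(2-2g)\kappa$ for $g\geq2$ and
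\begin{equation}\label{e:scF1}
\FF_1^A=-\tfrac12\log\det(\pd a/\pd u)+c_1\log\Delta .
\end{equation}
\end{definition}

In our normalization the singular part of $F_0^A$ at a nodal point is
$\frac12t^2\log t$. The following uniqueness statement is the usual counting
argument of \cite{HK,HKR}.

\begin{lemma}\label{l:unique}
Suppose that two scaling solutions have the same coefficients
$c_1,\dots,c_{g-1}$, where $g\geq2$. Then they agree in genus less than $g$, and
their difference in genus $g$ does not depend on the frame. If they also have
the same $c_g$, this difference is zero.
\end{lemma}

\begin{proof}
They agree in genus one by \eqref{e:scF1}. If they agree in genus less than $g$,
then by \eqref{e:Fg} their difference in genus $g$ does not depend on the frame.
By Lemma \ref{l:frames} it is a holomorphic function on the complement of the
discriminant. If the two coefficients $c_g$ agree, it extends across the nodal
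points. It has negative weight, so it vanishes.
\end{proof}

\subsection{Restriction to the leaves}
\begin{lemma}\label{l:restrict}
Let $M$ be the Calabi--Yau family, let $A'$ be admissible, and let $\ell$ be the
periods over a basis of $A'$. Then $\ell$ foliates the local family $M$. If
$\{F_g\}$ is a solution with a gap in case {\rm(I)}, then
$F_g^A:=F_g^{A+A'}$ is a solution with the same gap in case {\rm(II)}.
\end{lemma}

\begin{proof}
The periods over $V_0\subset A'$ are constant on the leaves. Lift a symplectic
basis of $V/V_0$ to $V$. The subspace $A'$ is Lagrangian in the orthogonal
complement of the lifted basis. So the Lagrangian property of the period map
reads $\sum da_i\wedge db_i+\sum d\ell_j\wedge db'_j=0$, and the first sum
vanishes on the leaves.

The subspace $A+A'$ is Lagrangian in $H_3(X)$ and its periods are $(a,\ell)$.
Hence it is a frame, or a conifold frame, exactly when $A$ is one. For the change
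from $A+A'$ to $\tilde A+A'$, the matrices $C$ and $C\tau+D$ of case (I) are
\[
\begin{pmatrix}C&0\\0&0\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}C\tau+D&*\\0&1\end{pmatrix},
\]
where the upper left blocks are the matrices of case (II). So the determinants
agree, and the propagator is $P$ extended by zero. Only derivatives in $a$ at
fixed $\ell$ occur in \eqref{e:Fg}.
\end{proof}

\section{The amplitudes at the singular point}\label{s:main}

\subsection{The scaling limit of a foliated family}
Consider a foliated local family. Let $\xi_i$ be the vector field $\pd/\pd u_i$
in the coordinates $(u,\ell)$. In the coordinates $(u,p,y)$ it has the form
$\pd_{u_i}+\sum h_{i\alpha}\pd_{p_\alpha}+\sum h'_{ij}\pd_{y_j}$, with
holomorphic coefficients. The lift of $\ep^{\delta_i}\xi_i$ to $T$, at fixed
$\ep$, is
\[
\hat\xi_i=\pd_{u_i}+\sum_\alpha\ep^{\delta_i-\delta_\alpha}h_{i\alpha}\,
\pd_{p_\alpha}+\ep^{\delta_i}\sum_jh'_{ij}\,\pd_{y_j}.
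\]
Here $\delta_i>\kappa\geq\delta_\alpha$. Hence $\hat\xi_i$ is holomorphic on $T$
and equals $\pd_{u_i}$ on $T_0$. In other words, the foliation extends to $T$,
and on $T_0$ its leaves are those of the models of the $f_y$.

We define frames and conifold frames on $T$ using these leaves and the rescaled
periods $\hat a=\ep^{-\kappa}a$. Both conditions are open. For $\ep\neq0$ they
are the same as on $M$. By Lemma \ref{l:frames}, there is a frame at every point
of $T_0\cap T^\circ$ and a conifold frame at every nodal point of $T_0$.

\begin{theorem}\label{t3}
Let $\{F_g\}$ be a solution with a gap on a foliated local family. For $g\geq2$,
the function $\hat F_g^A=\ep^{(2g-2)\kappa}F_g^A(\ep\cdot\sigma,y)$ is
holomorphic at every point of $T_0\cap T^\circ$ where $A$ is a frame. The
restrictions to $\ep=0$, $y=0$, together with \eqref{e:scF1}, form a scaling
solution with the same coefficients $c_g$.
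\end{theorem}

The proof rests on the following extension lemma.

\begin{lemma}\label{l:ext}
Let $N\geq0$ be an integer. Let $\Phi^A$ be a holomorphic function of a point of
$M^\circ$ and a frame, and put $\hat\Phi^A=\ep^N\Phi^A(\ep\cdot\sigma,y)$. Assume
the following, for some $c\in\C$ and some integer $e\geq0$.
\begin{enumerate}
\item[(a)] If $A$ and $\tilde A$ are frames at a point of $T_0\cap T^\circ$, then
$\hat\Phi^A-\hat\Phi^{\tilde A}$ is holomorphic at that point.
\item[(b)] If $A$ is a conifold frame at a nodal point of $T_0$, then near that
point $\hat\Phi^A-c\,\hat t^{-e}$ is holomorphic outside $T_0$.
\end{enumerate}
Then $\hat\Phi^A$ is holomorphic at every point of $T_0\cap T^\circ$ where $A$ is
a frame, and the function in {\rm(b)} is holomorphic at the nodal point.
\end{lemma}

\begin{proof}
Let $A$ be a frame at a point of $T_0\cap T^\circ$. It remains a frame on a
product neighbourhood of the point, and $V$ is trivial there. So $\hat\Phi^A$ has
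a Laurent expansion in $\ep$, possibly with infinitely many negative powers. For
$j>0$ let $\Psi_j(\sigma,y)$ be the coefficient of $\ep^{-j}$. By (a) it does not
depend on $A$. Frames exist at all points, so $\Psi_j$ is a single-valued
holomorphic function on $T_0\cap T^\circ$.

Near a nodal point of $T_0$, the function in (b) is holomorphic on the product of
a neighbourhood in $T_0$ and a punctured disc. Its Laurent coefficients are
holomorphic on that neighbourhood. At the points of the neighbourhood that lie in
$T^\circ$, the function $\hat t^{-e}$ is holomorphic, so the coefficient of
$\ep^{-j}$ is $\Psi_j$. Thus $\Psi_j$ extends across the nodal points. By
Hartogs' theorem it extends to $T_0=S\times Y$.

The map $T\to M$ is invariant under
$(\sigma,y,\ep)\mapsto(\rho\cdot\sigma,y,\rho^{-1}\ep)$. Comparing Laurent
coefficients gives $\Psi_j(\rho\cdot\sigma,y)=\rho^{-N-j}\Psi_j(\sigma,y)$, first
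for $\rho$ near $1$ and then for all $\rho\neq0$. The left side is bounded as
$\rho\to0$, so $\Psi_j=0$. This proves the first assertion. The function in (b)
is now holomorphic outside the set $\ep=\hat\Delta=0$, which has codimension two.
The second assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
Near a point of $T_0\cap T^\circ$ where $A$ is a frame, the vector fields
$\pd/\pd\hat a_i$ are holomorphic combinations of the $\hat\xi_j$. So
$\tau=\pd\hat b/\pd\hat a$ is holomorphic there, together with its derivatives in
$\hat a$. The same holds for the propagator between two frames at the point.

In genus one, consider
\[
\Phi_i=\xi_i\Big(F_1^A+\tfrac12\log\det(\xi_ja_l)-c_1\log\Delta\Big).
\]
By \eqref{e:F1} it does not depend on the frame, and by the gap it is holomorphic
at the nodal points where a conifold frame exists. Lemma \ref{l:ext}, with
$N=c=0$, shows that its pullback $\hat\Phi_i$ is holomorphic along
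$T_0\cap T^\circ$. Since $\ep$ is constant on the leaves,
\[
\hat\xi_iF_1^A=\hat\xi_i\Big(-\tfrac12\log\det(\hat\xi_j\hat a_l)
+c_1\log\hat\Delta\Big)+\ep^{\delta_i}\hat\Phi_i .
\]
Hence the derivatives of $F_1^A$ in $\hat a$ of every positive order are
holomorphic at $\ep=0$. At $\ep=0$, $y=0$ they are the derivatives of
\eqref{e:scF1}.

Let $g\geq2$, and assume that $\hat F_h^A$ is holomorphic at $\ep=0$ for
$2\leq h<g$ and for all frames. With $\hat F_h^A=\ep^{(2h-2)\kappa}F_h^A$ for all
$h\geq0$, we have
\[
\pd_a^{\,j}F_h^A=\ep^{-(2h-2+j)\kappa}\,\pd_{\hat a}^{\,j}\hat F_h^A .
\]
The numbers $2h-2+j$ in a graph add up to $2g-2$. So \eqref{e:Fg} remains true
with $\hat F$ and $\hat a$ in place of $F$ and $a$. All vertices have genus less
than $g$, so the sum over graphs is holomorphic at $\ep=0$. This is condition (a)
of Lemma \ref{l:ext} for $\Phi=F_g$ and $N=(2g-2)\kappa$. Condition (b), with
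$c=c_g$ and $e=2g-2$, is the gap on $M$ multiplied by $\ep^N$. The lemma
completes the induction.

Now restrict to $\ep=0$, $y=0$. The equations \eqref{e:Fg} pass to the limit, and
the second assertion of Lemma \ref{l:ext} gives the gap. The identity
$\hat F_g(\rho\cdot\sigma,y,\rho^{-1}\ep)=\rho^{(2-2g)\kappa}\hat F_g(\sigma,y,\ep)$
gives the weight. Finally, \eqref{e:scF1} satisfies \eqref{e:F1} and the gap
condition in genus one.
\qed

\subsection{The cusp}\label{s:cusp}
Let $f=x_1^3+x_2^2+x_3^2+x_4^2$, so that $w_0=6$ and $\kappa=5$. The model is
$G=f+px_1+u$, where $u$ has weight $6$ and $p$ has weight $4$. Up to a common
factor, its periods are the integrals of $z\,dx$ over the cycles of the elliptic
curve $z^2=x^3+px+u$.

Fix the real number $p$ with $4p^3=-27$. The nodal points are then $u=\pm1$, and
the periods satisfy the Picard--Fuchs equation
$(1-u^2)\Pi''=\frac5{36}\Pi$. After dividing all periods by a constant, the
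vanishing period at $u=-1$ is
\begin{equation}\label{e:psi}
\begin{aligned}
\psi(u)&=(1+u)\,{}_2F_1\Big(\tfrac16,\tfrac56;2;\tfrac{1+u}2\Big)\\
&=C_0\,(1+u)\int_0^1\lambda^{-1/6}(1-\lambda)^{1/6}
\Big(1-\lambda\,\tfrac{1+u}2\Big)^{-1/6}d\lambda ,
\end{aligned}
\end{equation}
where $C_0>0$ and $u\in\C\setminus[1,\infty)$. By the symmetry
$(x,z,u)\mapsto(-x,\ii z,-u)$, the vanishing period at $u=1$ is
$\pm\ii\,\psi(-u)$.

The derivative of a period over a nonzero integral cycle is a period of the
holomorphic differential. So it does not vanish for $u\neq\pm1$, and it is
asymptotic to a nonzero multiple of $u^{-1/6}$ at infinity. The period itself is
then asymptotic to a nonzero multiple of $u^{5/6}$. Let $U(t)=-1+t+\cdots$ be the
inverse of $\psi$ near $u=-1$.

\begin{lemma}\label{l:coeff}
If $j\in\{1,2\}$ and $e>6j/5$ is an integer, then the coefficient of $t^e$ in
$U(t)^j$ is negative.
\end{lemma}

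\begin{proof}
By \eqref{e:psi}, the function $\psi$ is real on $(-\infty,1]$ and has the sign
of $1+u$. Its derivative has no zeros, so it increases there from $-\infty$ to
$t_*=\psi(1)>0$. For $\Im w>0$ and $0<\lambda<1$, the argument of
$w(1-\lambda w)^{-1/6}$ lies between $\arg w$ and $\arg w+(\pi-\arg w)/6$. Hence
$\psi$ preserves the upper and the lower half-plane. The two vanishing cycles
have intersection number $\pm1$, so for $u>1$
\[
\psi(u-\ii0)=\psi(u+\ii0)+\ii\,\psi(-u),\qquad
\Im\psi(u-\ii0)=\tfrac12\psi(-u)<0 .
\]

Let $Q=\{\Re u>0,\ \Im u>0\}$, and let $\Sigma$ be the union of the lower
half-plane, the ray $(1,\infty)$ and $Q$. The function $\psi$ continues from the
lower half-plane to a function $\tilde\psi$ on $\Sigma$, given on $Q$ by
$\psi(u)+\ii\,\psi(-u)$. Its boundary values are as follows.
\begin{itemize}
\item On $(-\infty,1]$, from below, they are real and at most $t_*$.
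\item On $[0,1)$, from above, $\Im\tilde\psi=\psi(-u)>0$.
\item On the positive imaginary axis, $\psi(-u)=\overline{\psi(u)}$, so
$\Im\tilde\psi=\Re\psi+\Im\psi$. This is positive, because
$0\leq\arg\psi\leq\frac\pi2+\frac\pi{12}$ there by \eqref{e:psi}.
\end{itemize}
Let $\Sigma_0$ be the component of $\{\Im\tilde\psi<0\}$ that contains the lower
half-plane. These boundary values and the growth at infinity show that
$\tilde\psi$ maps $\Sigma_0$ properly to the lower half-plane. It has no critical
points, so it is a biholomorphism.

Near $(-\infty,t_*)$ its inverse agrees with the real inverse of $\psi$. By
reflection, $U$ extends holomorphically to $\C\setminus[t_*,\infty)$, and
$|U(t)|=O(1+|t|^{6/5})$. Let $t>t_*$. A cluster value of $U$ at $t$ from below is
finite and is mapped to $t$ by $\tilde\psi$. By the boundary values above it lies
in the open quadrant $Q$, where $\tilde\psi$ is locally invertible. So
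$U(t-\ii0)$ exists and belongs to $Q$. In particular $\Im U(t-\ii0)^j>0$ for
$j=1,2$. For $e>6j/5$, Cauchy's formula gives the coefficient of $t^e$ in $U^j$
as
\[
-\frac1\pi\int_{t_*}^\infty\Im\big(U(t-\ii0)^j\big)\,\frac{dt}{t^{e+1}}<0 .
\qedhere
\]
\end{proof}

\begin{proposition}\label{p:cusp}
Two scaling solutions for the cusp with the same $c_1$ have the same $c_g$ for
all $g$.
\end{proposition}

\begin{proof}
Suppose that $g\geq2$ is the first genus in which the coefficients differ, and
put $e=2g-2$. By Lemma \ref{l:unique}, the difference of the two solutions in
genus $g$ is a holomorphic function of weight $-5e$ on the complement of the
discriminant. Let $\varphi(u)$ be its restriction to the line fixed above. The
circle $|u|=1$, $p=0$ misses the discriminant, so $\varphi=O(|u|^{-5e/6})$ at
infinity. After multiplying $\varphi$ by a nonzero constant, its principal parts
at $u=-1$ and $u=1$ are those of
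\[
\psi(u)^{-e}\qquad\text{and}\qquad(-1)^{e/2}\,\psi(-u)^{-e} .
\]

Take $j\in\{1,2\}$ with $j\equiv e/2\pmod 2$. Then $j<5e/6$, so the form
$\varphi\,d(u^j)$ has no residue at infinity. The substitution $u\mapsto-u$ shows
that its residues at $u=\pm1$ are equal. By the residue theorem both vanish.
However,
\[
\Res_{u=-1}\psi(u)^{-e}\,d(u^j)=\Res_{t=0}\,t^{-e}\,d\big(U(t)^j\big)
\]
is $e$ times the coefficient of $t^e$ in $U^j$. This contradicts Lemma
\ref{l:coeff}.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
A critical point that is not Morse deforms to one of type $A_2$. By openness of
versality, the other singular points of the same fibre can be smoothed
independently. So $M$ contains a point whose fibre has a single singular point, a
cusp, and the assumptions of the Introduction hold at that point. By Proposition
\ref{p:adm}, Lemma \ref{l:restrict} and Theorem \ref{t3}, the given solution
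produces a scaling solution for the cusp with the same coefficients. By
Proposition \ref{p:cusp} these coefficients are determined by $c_1$.

To identify them for $c_1=-\frac1{12}$, one example is enough. Consider the
Eynard--Orantin free energies of the curves $z^2=x^3+px+u$. They are homogeneous,
and they satisfy \eqref{e:F1} and \eqref{e:Fg} (see \cite{EO,EMO}). In genus one
they are given by \eqref{e:scF1} with $c_1=-\frac1{12}$. By \cite{IILZ} they have
a gap, with the singular part of the Gaussian matrix model:
\[
F_0\sim\tfrac12t^2\log t,\qquad F_1\sim-\tfrac1{12}\log t,\qquad
F_g\sim\frac{B_{2g}}{2g(2g-2)}\,t^{2-2g}.
\]
The constant factor between the periods of the curve and those of the model is
absorbed by the action of $\C^*$. So these free energies give a scaling solution
for the cusp, and the second assertion follows.
\qed

\subsection{Proof of Theorem \ref{t1}}
Let $A'$ be admissible. Such subspaces exist by Proposition \ref{p:adm}. By Lemma
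\ref{l:restrict}, the functions $F_g^{A+A'}$ form a solution with a gap on a
foliated local family. Theorem \ref{t3} gives the extension to $\ep=0$, and it
shows that the limits form a scaling solution for the model of $f$ with the
coefficients $c_g$. By Theorem \ref{t2} these coefficients are determined by
$c_1$. By Lemma \ref{l:unique} the model has only one scaling solution with these
coefficients. Hence the limits do not depend on $X_0$, on $A'$, or on the
solution.
\qed

\end{document}
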